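# Short self-contained proofs for the oriented Ramsey numbers $r(I_m,L_n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ihringer, Rajendraprasad and Weinert proved that $r(I_4,L_3)=15$, $r(I_5,L_3)=23$, $r(I_m,L_3)=\Theta(m^2/\log m)$ and $r(I_m,L_n)=O_n(m^{n-1}/(\log m)^{n-2})$. We give short proofs of all these statements from first principles. The exact values need no classification of small graphs. Both asymptotic upper bounds follow from one lemma. The asymptotic lower bound comes from a new random construction and does not use Kim's theorem on $R(3,m)$.

## 1. Introduction

An *oriented graph* is a digraph without loops and with at most one arc between any two vertices. Let $r(I_m,L_n)$ be the least $N$ such that every oriented graph on $N$ vertices contains an independent set $I_m$ of size $m$ or a transitive tournament $L_n$ on $n$ vertices. We write $\log$ for the logarithm to base 2 and $\ln$ for the natural logarithm.

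**Theorem A.** For $m\ge2$ we have $r(I_m,L_3)\le m^2-m+3$. Moreover, $r(I_4,L_3)=15$ and $r(I_5,L_3)=23$.

**Theorem B.** For all $m,n\ge2$,
$$r(I_m,L_n)\le\left\lceil m\left(\frac{32m}{\log m}\right)^{n-2}\right\rceil .$$

**Theorem C.** For all sufficiently large $m$, we have $r(I_m,L_3)>10^{-8}\,m^2/\log m$.

Theorems B and C give $r(I_m,L_3)=\Theta(m^2/\log m)$. We therefore recover all three main theorems of Ihringer, Rajendraprasad and Weinert [10, Theorems 1.1–1.3]. Theorem B also improves their explicit bounds $508m^2/\log m$ and $2^{17n}m^{n-1}/(\log m)^{n-2}$. Apart from these constants, what is new is the proofs. The only outside tools they use are the inequalities of Markov and Jensen.

### Previous proofs and what is new

**The exact values.** Larson and Mitchell [12] proved $r(I_m,L_3)\le m^2$. The only earlier proof of Theorem A that I know is in [10]. It determines the structure of the extremal graph on 8 vertices, proves that an extremal graph on 14 vertices has at least 38 edges, and then runs a simultaneous induction on order and number of edges.

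We keep the private-neighbour count from that proof, but state it for any maximum independent set. Applying it a second time, inside a non-neighbourhood, replaces both auxiliary results and the induction on edges. The two extremal examples are those of [10]. We add verifications by hand.

**The asymptotic upper bounds.** For $n=3$, the proof in [10] quotes Alon's theorem on graphs whose neighbourhoods have bounded chromatic number [2]. For larger $n$ it follows Ajtai, Komlós and Szemerédi [1], adding random sampling, triangle deletion and a case distinction on the number of transitive triangles. The same orders of magnitude now also follow from the much deeper independence bound for clique-free graphs [13].

We treat all $n\ge3$ with one lemma, with no sampling, deletion or cases. The lemma uses the random independent set method of Shearer [14] and Alon [2], in the weighted form developed in [5, 6]. Its local step reduces to the elementary inequality (3) below.

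**The asymptotic lower bound.** The proof in [10] quotes Kim's theorem $R(3,m)=\Omega(m^2/\log m)$ [11]. The simplest proof of that theorem that I know is due to Harris, Hefty, Horn, King and Pfender [8], simplifying [9]. It overlays two random blow-ups of random graphs. Its analysis needs fibre, degree and codegree estimates, a count of pairs with a common neighbour split into three ranges, and a lemma on projections.

For oriented graphs we show that one family of independent random sets and two exponential moment calculations suffice. The use of small blocks is inspired by the blow-ups in [4, 9], and the arc rule by Bradač's digraph [3]. The plan of first counting unusable pairs goes back to Erdős [7], and ordered exposure is also used in [8]. Our construction allows cyclic triangles, so it does not reprove Kim's theorem. Its constant is much smaller than those in [8, 9].

### Notation

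Adjacency, the neighbourhood $N(v)$, the degree $d(v)$ and the independence number $\alpha$ refer to the underlying undirected graph. For disjoint sets $S$ and $X$, the number of edges between them is $e(S,X)$. The out- and in-neighbourhoods of $v$ are $N^+(v)$ and $N^-(v)$.

In an $L_n$-free oriented graph, $N^+(v)$ and $N^-(v)$ are both $L_{n-1}$-free. An oriented graph is $L_3$-free if and only if all its out-neighbourhoods are independent.

## 2. Proof of Theorem A

### The upper bound

Let $F(a)$ be the largest order of an $L_3$-free oriented graph $D$ with $\alpha(D)\le a$. Since $r(I_{a+1},L_3)=F(a)+1$, we must show that $F(a)\le a^2+a+2$.

For every vertex $v$ of such a graph, $N^+(v)$ and $N^-(v)$ are independent, and the non-neighbours of $v$ induce a graph with independence number at most $a-1$. Hence
$$|N^+(v)|,\ |N^-(v)|\le a\qquad\text{and}\qquad |D|\le 1+d(v)+F(a-1).\tag{1}$$
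Starting from $F(0)=0$, this gives $F(1)\le3$ and $F(2)\le8$.

**Lemma 1.** *Let $D$ be $L_3$-free, let $S$ be a maximum independent set, and let $X$ be a vertex set disjoint from $S$. Then $e(S,X)\ge2|X|-2|S|$.*

*Proof.* Every vertex of $X$ has a neighbour in $S$. For $u\in S$, the vertices of $X$ whose only neighbour in $S$ is $u$ are pairwise adjacent, since otherwise two of them could replace $u$ in $S$. Together with $u$ they form a tournament, so there are at most $F(1)-1\le2$ of them. Thus all but at most $2|S|$ vertices of $X$ have at least two neighbours in $S$. ∎

We use induction on $a$, the cases $a\le2$ being done. Let $a\ge3$ and put $h=a^2-a+2$. The induction hypothesis gives
$$F(a-1)\le h,\qquad F(a-2)\le h-2a+2.$$
Suppose that $D$ is $L_3$-free, with $\alpha(D)\le a$ and $|D|=a^2+a+3=1+2a+h$. Then equality holds throughout (1), so every vertex has $a$ out-neighbours, $a$ in-neighbours and $h$ non-neighbours.

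Fix $v$, and let $H$ be the graph induced by its non-neighbours, so that $\alpha(H)\le a-1$. By (1) applied to $H$, every degree in $H$ is at least $h-1-F(a-2)\ge2a-3$. So every vertex of $H$ has at most three neighbours in $N(v)$. Let $B$ be the set of those with exactly three. Applying Lemma 1 to $N^+(v)$ and to $N^-(v)$ gives
$$2h+|B|\ \ge\ e(N(v),H)\ \ge\ 4h-4a.\tag{2}$$

Since $|B|\le h$, we get $h\le4a$. This forces $(a,h)=(3,8)$ or $(4,14)$. By (2) we then have, respectively, $|B|\ge4>F(1)$ or $|B|\ge12>F(2)$. Either way, $B$ contains an independent set $S$ of size $a-1$. Its vertices have degree $2a-3$ in $H$, so Lemma 1 applied in $H$ gives
$$(a-1)(2a-3)=e(S,H\setminus S)\ge2h-4(a-1).$$
This reads $6\ge8$ or $15\ge16$, a contradiction. The upper bound follows. In particular, $r(I_4,L_3)\le15$ and $r(I_5,L_3)\le23$.

### An example on 14 vertices

On $\mathbb Z_{14}$ take the arcs $x\to x+1$ and $x\to x-2$ for all $x$, together with $x\to x+4$ for even $x$ and $x\to x-6$ for odd $x$. Translation by 2 is an automorphism, and for distinct vertices:

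- two of opposite parity are adjacent exactly when they differ by $\pm1$;
- two even ones are non-adjacent exactly when they differ by $\pm6$;
- two odd ones are non-adjacent exactly when they differ by $\pm4$.

Thus $N^+(0)=\{1,4,12\}$ and $N^+(1)=\{2,9,13\}$ are independent, and there is no $L_3$.

Within each parity class the non-adjacent pairs form a 7-cycle. An independent 4-set would therefore have two vertices of each parity, and we may take the even ones to be $0$ and $6$. The odd vertices adjacent to neither are $3,9,11$, and these are pairwise adjacent. So there is no $I_4$, and $r(I_4,L_3)=15$.

### An example on 22 vertices

On $\mathbb Z_{22}$ take the arcs $x\to x+c$ for $c\in\{1,4,10,17\}$. Two vertices are adjacent exactly when their difference lies in $\{1,4,5,10,12,17,18,21\}$. Thus $N^+(0)$ is independent, and there is no $L_3$.

An independent 5-set would cut the cycle $\mathbb Z_{22}$ into five gaps with sum 22. Each gap is either *short* (2 or 3) or at least 6.

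If no two short gaps are consecutive, then at most two gaps are short. The gaps must then be $6,6,6,2,2$ in some order. Two of the 6s are consecutive, which gives the forbidden difference 12.

If two short gaps are consecutive, both equal 3, because the differences 4 and 5 are forbidden. We may then assume that the set contains $0,3,6$. The other vertices adjacent to none of these are $9,14,19$, and they are pairwise adjacent.

So there is no $I_5$, and $r(I_5,L_3)=23$. This proves Theorem A. ∎

## 3. Proof of Theorem B

**Lemma 2.** *Let $G$ be a graph with $N\ge1$ vertices, independence number $\alpha$ and maximum degree at most $\Delta$. Let $s\ge1$ be real. Suppose that every neighbourhood is the union of two sets, each inducing a graph of maximum degree at most $s$. Then*
$$N\le3s\alpha\cdot100^{\alpha\Delta/N}.$$

*Proof.* For a vertex set $U$, let $Z_U(z)=\sum z^{|I|}$, summed over all independent sets $I\subseteq U$, including the empty set. Put $\lambda=1/(2s)$ and write $Z_U=Z_U(\lambda)$. We first show that
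$$Z_U\ge Z_U(\lambda/10)^2\qquad\text{whenever $U$ lies in a neighbourhood.}\tag{3}$$

For any vertex set $P$ and any vertex $u\notin P$,
$$Z_{P\cup\{u\}}=Z_P+\lambda Z_{P\setminus N(u)}.$$
So adding a vertex multiplies $Z$ by at most $1+\lambda$. If $u$ has at most $s$ neighbours in $P$, it follows that $Z_P\le(1+\lambda)^sZ_{P\setminus N(u)}\le2Z_{P\setminus N(u)}$. In that case adding $u$ multiplies $Z$ by at least $1+\lambda/2$, which is at least $e^{2\lambda/5}$ since $\lambda\le1/2$.

By hypothesis, some $W\subseteq U$ with $|W|\ge|U|/2$ induces a graph of maximum degree at most $s$. Building $W$ one vertex at a time gives
$$Z_U\ge Z_W\ge e^{\lambda|U|/5}\ge(1+\lambda/10)^{2|U|}\ge Z_U(\lambda/10)^2,$$
which is (3).

Now choose a random independent set $I$ of $G$, with probability proportional to $\lambda^{|I|}$. Fix a vertex $v$ and put $X_v=|I\cap N(v)|$. Let $U$ be the set of vertices of $N(v)$ with no neighbour in $I\setminus N(v)$. Given $I\setminus N(v)$, the set $I\cap N(v)$ equals each independent $J\subseteq U$ with probability $\lambda^{|J|}/Z_U$. By (3) and two applications of Jensen's inequality,
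$$10^{-\mathbb EX_v}\le\mathbb E\,10^{-X_v}=\mathbb E\,\frac{Z_U(\lambda/10)}{Z_U}\le\mathbb E\,Z_U^{-1/2}\le\big(\mathbb E\,Z_U^{-1}\big)^{1/2}=\mathbb P(X_v=0)^{1/2}.$$
The independent sets that avoid $N(v)$ come in pairs differing only in $v$. Hence
$$\mathbb P(v\in I)=\frac{\lambda}{1+\lambda}\,\mathbb P(X_v=0)\ge\frac1{3s}\,100^{-\mathbb EX_v}.$$
Finally, $\sum_vX_v=\sum_{u\in I}d(u)\le\alpha\Delta$. Summing over $v$ and using convexity, we obtain
$$\alpha\ge\mathbb E|I|\ge\frac N{3s}\,100^{-\alpha\Delta/N}.\qquad∎$$

*Proof of Theorem B.* Fix $m\ge2$, and put $x=32m/\log m$ and $b_n=mx^{n-2}$. Since $\log m<4m^{1/4}$, we have $x>8m^{3/4}$. We show by induction on $n\ge1$ that an oriented graph with no $I_m$ and no $L_n$ has fewer than $b_n$ vertices. This is clear for $n=1$ and $n=2$.

Let $n\ge3$, and suppose that such a graph has $N\ge b_n$ vertices. Its in- and out-neighbourhoods are $L_{n-1}$-free, so its maximum degree is at most $\Delta=2b_{n-1}$. By the same argument, each in- or out-neighbourhood induces a graph of maximum degree at most $2b_{n-2}$.

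Put $s=b_n/(3m^{3/2})$. Then
$$s\ge\frac{x}{3\sqrt m}\ge1\qquad\text{and}\qquad s=\frac{x^2}{3m^{3/2}}\,b_{n-2}\ge2b_{n-2},$$
so Lemma 2 applies. Since $\alpha\Delta/N\le2m/x=(\log m)/16$ and $100<2^8$, it gives
$$N<3sm\sqrt m=b_n,$$
a contradiction. ∎

## 4. Proof of Theorem C

Let $t$ be a large integer, and put
$$q=2^t,\qquad k=1000\,tq,\qquad p=\frac1{100q},\qquad\text{so that } pk=10t.$$

**The construction.** The vertex set $V$ is the disjoint union of $q^2$ blocks $B_1,\dots,B_{q^2}$, each of size $t$. Independently for each $i$, choose $A_i\subseteq V\setminus B_i$ by including each vertex independently with probability $p$. Two distinct vertices *conflict* if some $A_j$ contains both. For $v\in B_i$, declare
$$v\to w\quad\Longleftrightarrow\quad w\in A_i\ \text{ and $w$ does not conflict with $v$}.$$
If two opposite arcs arise, delete one of them. This does not affect adjacency.

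Every $A_i$ is independent, and every out-neighbourhood lies in some $A_i$. So the resulting oriented graph $D$ is $L_3$-free.

Call a $k$-set $S\subseteq V$ *light* if each of its vertices conflicts with at most $k/10$ vertices of $S$. The following two claims show that $\alpha(D)<2k$ with probability $1-o(1)$ as $t\to\infty$.

**Claim 1.** *With probability $1-o(1)$, every $2k$-set contains a light $k$-set.*

*Proof.* If $X$ is binomial with mean at most $\mu$ and $x$ is a positive integer, the union bound gives $\mathbb P(X\ge x)\le\mu^x/x!\le(e\mu/x)^x$. Since $\mathbb E|A_j|\le tq/100$, with probability $1-o(1)$ all the sets $A_j$ have size at most $tq$.

Fix a $2k$-set $T$. The variables $X_j=|A_j\cap T|$ are independent binomials with mean at most $20t$. For large $t$,
$$\ln\frac{x}{20et}\ge1+\frac{x}{2q}\qquad\text{for }200t\le x\le tq.$$
Indeed, the left side is concave in $x$, and the inequality holds at both endpoints because $\ln10>2$ and $\ln2>1/2$. Thus $\mathbb P(X_j=x)\le e^{-x-x^2/(2q)}$ in this range.

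Put $Y_j=X_j^2$ if $200t\le X_j\le tq$, and $Y_j=0$ otherwise. Then
$$\mathbb E\,e^{Y_j/(2q)}\le1+\sum_{x\ge200t}e^{-x}\le1+q^{-2}.$$
By independence and Markov's inequality,
$$\mathbb P\Big(\sum_jY_j\ge k^2/20\Big)\le e^{1-k^2/(40q)}=e^{1-25tk}.$$
There are at most $(tq^2)^{2k}\le e^{4tk}$ choices of $T$. So with probability $1-o(1)$, every $2k$-set $T$ satisfies
$$\sum_j|A_j\cap T|^2\le q^2(200t)^2+\frac{k^2}{20}<\frac{k^2}{10}.$$
The left side bounds the number of ordered conflicting pairs in $T$. Hence fewer than $k$ vertices of $T$ conflict with more than $k/10$ vertices of $T$. Any $k$ of the remaining vertices form a light set. ∎

**Claim 2.** *With probability $1-o(1)$, no light $k$-set is independent.*

*Proof.* Fix a $k$-set $S$, and let $y$ be the number of blocks it meets. For each of these blocks $B_i$, fix $v_i\in S\cap B_i$ and define
$$C_i=\{w\in S\setminus B_i:\ v_i,w\in A_j\text{ for some }j<i\},$$
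$$\sigma_i=|A_i\cap C_i|-|A_i\cap(S\setminus C_i)|.$$
Let $M_i=2^{\sigma_i}$ if $|C_i|\le k/10$, and $M_i=0$ otherwise. Let $M$ be the product of these $y$ variables.

The set $C_i$ is determined by $A_1,\dots,A_{i-1}$. If $|C_i|\le k/10$, then $|S\setminus(B_i\cup C_i)|\ge4k/5$. Therefore
$$\mathbb E[M_i\mid A_1,\dots,A_{i-1}]\le(1+p)^{k/10}(1-p/2)^{4k/5}\le e^{-3pk/10}=e^{-3t}.$$
Exposing the sets $A_i$ in increasing order gives $\mathbb EM\le e^{-3ty}$. Define $C_i'$, $\sigma_i'$ and $M'$ in the same way, with $j>i$ in place of $j<i$. Exposing the sets in decreasing order gives $\mathbb EM'\le e^{-3ty}$.

Suppose that $S$ is light and independent. Lightness gives $|C_i|,|C_i'|\le k/10$. Independence means that every $w\in A_i\cap S$ conflicts with $v_i$. As $v_i\notin A_i$, each such $w$ lies in $C_i\cup C_i'$. It therefore contributes $+1$ to one of $\sigma_i,\sigma_i'$ and at least $-1$ to the other. Thus $\sigma_i+\sigma_i'\ge0$ for each $i$, and so $MM'\ge1$.

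In particular, $M\ge1$ or $M'\ge1$. By Markov's inequality,
$$\mathbb P(S\text{ is light and independent})\le2e^{-3ty}.$$
At most $(q^22^t)^y=8^{ty}$ sets meet exactly $y$ blocks. Since $8<e^3$, the total failure probability is at most
$$2\sum_{y\ge1}(8/e^3)^{ty}=o(1).\qquad∎$$

So for every large $t$ there is an $L_3$-free oriented graph on $tq^2$ vertices with independence number less than $2000\,tq$. Given a large $m$, take the largest $t$ with $2000\,t2^t\le m$. Then $m<8000\,tq$ and $t\le\log m$, so
$$r(I_m,L_3)>tq^2=\frac{(tq)^2}{t}>\frac{m^2}{8000^2\log m}>\frac{10^{-8}m^2}{\log m}.$$
This proves Theorem C. ∎
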